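\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{main}{Theorem}
\newtheorem{maincor}[main]{Corollary}
\newtheorem*{result}{Informal Result}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\bt}{{\boldsymbol\tau}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\occ}{\operatorname{occ}}
\newcommand{\Perm}{\operatorname{Perm}}
\newcommand{\Cat}{\operatorname{Cat}}

\title{\bf Permutations avoiding 2413\\ and their scaling limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a large uniform permutation avoiding the pattern $2413$ converges to a new random permuton, and we compute all its expected pattern densities. The limit is separable, so the allowed pattern $3142$ has vanishing density. It is not the Brownian separable permuton: the role of the Brownian tree is played by the Brownian growth-fragmentation tree. The proof encodes the permutation by a Galton--Watson tree with integer types. Spinal decompositions give the shape of this tree, and a reflected random walk along its heavy lineages decides whether each large branching is a direct or a skew sum.
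\end{abstract}

\section*{Index of some notation}

\begin{tabular}{cl}
$\cC$, $\cC_n$ & permutations avoiding $2413$ (empty one included), those of size $n$\\
$a(\sigma)$ & type of $\sigma$, its number of active gaps\\
$U$, $D$, $g$ & upper part, lower part and index of a permutation\\
$F(t,u)$, $F_\ell(t)$, $f(t)$ & partition function, its coefficient of $u^\ell$, its value at $u=1$\\
$z$, $r$, $\rho$ & $z=(1-\sqrt{1-8t})/4$, \ $r=1-4z$, \ $\rho=\sqrt r$\\
$\omega(\tau)$, $M_m$ & weight of a binary tree, number of rooted planar maps with $m$ edges\\
$\nu$, $\psi_x$ & law of a step, action of the step $x$ on ranks\\
$c$, $C$ & positive constants that may change from line to line
\end{tabular}

\section*{Introduction}

Permutons \cite{HKMRS} have become the standard way to describe the shape of a large permutation, and a basic question is to find the shape of a uniform permutation avoiding given patterns. For one pattern of length three, the answer is a diagonal of the square \cite{HRS,MP}. Random limits first appeared for the separable permutations, which avoid both $2413$ and $3142$. They converge to the Brownian separable permuton, which is built from the Brownian tree and independent signs \cite{BBFGP,Maa}. Its biased versions are the limits of many classes closed under substitution \cite{BBFGMP,BBFS}.

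The permutations avoiding $2413$ alone also form such a class, but they escape these results. Their number grows like $8^nn^{-5/2}$ \cite{Bona,Sta}, whereas the Brownian regime has the exponent $3/2$. To our knowledge, even the existence of a limit has remained open. In this work we prove that it exists and we identify it.

\subsection*{I. The limiting permuton}

A \textbf{permuton} is a probability measure on $[0,1]^2$ with uniform marginals. A permutation $\sigma$ of size $n$ defines the permuton $\mu_\sigma$ which is uniform on the union of the $n$ cells of its diagram. For a pattern $\pi$ of size $k$, let $\occ(\pi,\sigma)$ be the proportion of the $k$-subsets of entries of $\sigma$ that induce $\pi$. Let $\occ(\pi,\mu)$ be the probability that $k$ independent points with law $\mu$ induce $\pi$.

In a \textbf{binary tree} $\tau$, each internal vertex has a lower child and an upper child. We write $\tau^\dn$ and $\tau^\up$ for the two subtrees of the root. Given a sign $\varepsilon_v$ for each internal vertex $v$, we define a permutation $\Perm(\tau,\varepsilon)$ recursively. A leaf gives the permutation $1$. If the two subtrees give $\pi^\dn$ and $\pi^\up$, we place all values of $\pi^\dn$ below those of $\pi^\up$. We put $\pi^\dn$ on the left if the root has sign $+$, and on the right otherwise.

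Next, label the non-root vertices of $\tau$ by integers as follows. Each leaf has label $1$, and each other vertex has a label between $2$ and the sum of the labels of its children. The \textbf{weight} $\omega(\tau)$ is the number of such labellings. By Lemma \ref{L:total}, the weights of the trees with $k\ge2$ leaves add up to $M_{k-2}$, where
$$M_m=\frac{2\cdot3^m\,(2m)!}{m!\,(m+2)!}=1,\ 2,\ 9,\ 54,\ \dots$$
are Tutte's numbers of rooted planar maps \cite{Tutte}.

\begin{main}\label{T:main}
Let $\sigma_n$ be uniform in $\cC_n$. Then $\mu_{\sigma_n}$ converges in distribution, for the weak topology, to a random permuton $\boldsymbol\mu$. The densities $\occ(\pi,\sigma_n)$ converge jointly in distribution to the $\occ(\pi,\boldsymbol\mu)$. The law of $\boldsymbol\mu$ is characterized by
$$\EE\big(\occ(\pi,\boldsymbol\mu)\big)=\frac1{2^{k-1}M_{k-2}}\sum_{(\tau,\varepsilon):\,\Perm(\tau,\varepsilon)=\pi}\omega(\tau)$$
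for every pattern $\pi$ of size $k\ge2$.
\end{main}

In words, $k$ random entries form the pattern of a tree chosen proportionally to its weight and carrying independent fair signs.

\begin{maincor}\label{C:main}
\begin{itemize}
\item[(i)] The density of $3142$ in $\sigma_n$ tends to $0$ in probability.
\item[(ii)] The proportion of pairs that are inversions of $\sigma_n$ converges in distribution to a variable with mean $1/2$ and variance $1/54$.
\item[(iii)] The expected density of $2143$ tends to $1/72$. The law of $\boldsymbol\mu$ is not that of a Brownian separable permuton, whatever the bias.
\end{itemize}
\end{maincor}

\subsection*{II. Trees with integer types}

Our approach comes from the theory of self-similar Markov trees of Bertoin, Curien and Riera \cite{BCR}. There a discrete structure is encoded by a Galton--Watson tree whose particles have integer types, which may increase as well as decrease. The tree is then studied along distinguished lineages, on which a large type evolves like a random walk.

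Section \ref{S:tree} gives such an encoding of $\cC$. The type of a permutation is the number of places where a new minimum can be inserted. In Section \ref{S:shape} we decompose the tree along the spines leading to $k$ random entries.

\begin{result}[Shape]
The subtree spanned by $k$ random entries of $\sigma_n$ is binary, with limit law proportional to $\omega$. Its branchings occur at types of order $\sqrt n$.
\end{result}

Section \ref{S:GF} shows that $\omega$ also gives the law of the subtree spanned by $k$ points of the Brownian growth-fragmentation tree, started from a vanishing decoration and weighted to have a macroscopic mass.

\subsection*{III. The signs}

The invariance principles of \cite{BCR} cannot be applied directly, for two reasons. First, our tree is conditioned on its size and its root has a bounded type. Second, the limiting tree does not determine the permuton. At a branching, the lower part of the permutation is inserted somewhere inside the upper part, and we must find out where. This is the subject of Section \ref{S:signs}.

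\begin{result}[Signs]
At a large branching, almost all entries of the upper part lie between the same two consecutive insertion places. The lower part therefore falls on one side of almost all of them. The side is decided by the first few generations of a lineage, and the sides at different branchings are asymptotically independent.
\end{result}

\subsection*{Relation to previous works}

Stankova \cite{Sta} proved that as many permutations avoid $2413$ as avoid $1342$, and B\'ona \cite{Bona} counted the latter. We use the resulting formula. For classes closed under substitution, \cite{BBFGMP} isolates a degenerate regime in which the problem is reduced to the limit of the simple permutations of the class, which must then be found by other means. We do not use simple permutations. Random limits of a different kind are known for vincular patterns, notably for Baxter and semi-Baxter permutations \cite{BM,Borga}.

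The Brownian growth-fragmentation tree originates in the study of random planar maps \cite{BCK,BBCK}. Contat and Curien \cite{CC} proved that it is the limit of the critical trees associated with positive polynomial equations in one catalytic variable, when the root has a large type. Our equation \eqref{E:func} is not of their form, and we do not use their theorem. The proof of Theorem \ref{T:main} uses the method of \cite{BCR}, while results of \cite{BCR} are quoted only in Section \ref{S:GF}.

\section{Avoiding permutations as branching particle systems}\label{S:tree}

In this section we attach to each permutation of $\cC$ a family tree with integer types. We then compute its partition functions and those of its spines.

\subsection{A recursive decomposition}

An occurrence of $2413$ consists of entries $e_1<e_2<e_3<e_4$ appearing in the order $e_2e_4e_1e_3$. A permutation of size $n$ has $n+1$ \textbf{gaps}, including the two at its ends. A gap of $\sigma\in\cC$ is \textbf{active} if a new minimum can be inserted there without leaving $\cC$. This means that there are no entries $e_2<e_3<e_4$ with $e_2,e_4$ in this order on its left and $e_3$ on its right. The \textbf{type} $a(\sigma)$ is the number of active gaps. The first and last gaps are always active, so $a(\sigma)\ge2$, except that the empty permutation has type $1$.

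Let $\sigma$ be a nonempty permutation with last entry $e_*$. Call an entry high if it is larger than $e_*$ and low if it is smaller. Let $U$ be the pattern of the high entries. The low entries form maximal runs of consecutive positions $D_1,D_2,\dots$, listed from left to right, which sit in distinct gaps of $U$.

\begin{lemma}\label{L:dec}
We have $\sigma\in\cC$ if and only if:
\begin{itemize}
\item[(i)] $U$ and all the runs avoid $2413$;
\item[(ii)] each run lies entirely below the next one;
\item[(iii)] the runs sit in active gaps of $U$.
\end{itemize}
Suppose that this is the case. If there is no run, the active gaps of $\sigma$ are those of $U$ and the last gap. If $D_1$ sits in the $j$-th active gap of $U$, they are the first $j-1$ active gaps of $U$, the active gaps of $D_1$, and the last gap.
\end{lemma}

\begin{proof}
Conditions (i) and (iii) are clearly necessary. If (ii) fails, there are low entries $e_2>e_1$ in this order with a high entry $e_4$ between them, and $e_2e_4e_1e_*$ is an occurrence.

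Conversely, assume (i)--(iii) and consider an occurrence. If $e_2$ is low and $e_4$ is high, then $e_2$ and $e_1$ lie in different runs, against (ii). This covers the case where the occurrence contains $e_*$, since then $e_*=e_3$. Three cases remain. If no entry is low, we contradict (i). If only $e_1$ is low, we contradict (iii). If all four are low, then by (ii) they lie in one run, because $2413$ is not a direct sum, and we contradict (i) again.

We turn to the active gaps. Consider a gap with only high entries on its left. It can only be made inactive by three high entries, so it has the same status as in $U$. This settles the case with no run, and the gaps that precede the one receiving $D_1$.

Consider next a gap of $D_1$, possibly at one of its ends, and entries $e_2,e_4,e_3$ making it inactive. If $e_2$ were high, all three would be high, against (iii). So $e_2$, and hence $e_4$, belong to $D_1$. Since $e_3<e_4$, condition (ii) gives $e_3\in D_1$. The gap thus has the same status as in $D_1$.

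Finally, every later gap except the last has an entry of $D_1$ and then a high entry on its left, and $e_*$ on its right. It is inactive.
\end{proof}

We call $U$ the \textbf{upper part} of $\sigma$. If there is a run, we call $D=D_1$ the \textbf{lower part} and $g=a(U)-j$ the \textbf{index}. Each of the last $g$ active gaps of $U$ then receives an arbitrary, possibly empty, element of $\cC$, which we call a \textbf{filler}. The type of $\sigma$ is $a(U)+1$ if there is no lower part, and $a(U)-g+a(D)$ otherwise.

The \textbf{children} of $\sigma$ are the nonempty permutations among its two parts and its fillers. Iterating yields the \textbf{family tree} of $\sigma$. Sending each vertex to its last entry identifies the vertices with the entries of $\sigma$.

A vertex may be replaced by any permutation of the same type, together with its descendants, without affecting the other types or the rest of the tree. In particular, if a permutation of given type is chosen with probability proportional to $8^{-|\sigma|}$, its family tree is a Galton--Watson tree with integer types.

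\subsection{Partition functions}

Set $F(t,u)=\sum_{\sigma\in\cC}t^{|\sigma|}u^{a(\sigma)}=\sum_\ell F_\ell(t)u^\ell$, $G=F-u$ and $f=F(t,1)$. We often omit the variable $t$. Lemma \ref{L:dec} gives
\begin{equation}\label{E:func}
G=tuF+t\Lambda G,\qquad\text{where}\quad \Lambda(u)=\sum_{\ell\ge1} F_\ell\sum_{j=1}^\ell u^jf^{\ell-j}=u\,\frac{F(f)-F(u)}{f-u}.
\end{equation}
We have $t=z(1-2z)$ and $\rho^2=1-4z$. By \cite{Sta,Bona},
\begin{equation}\label{E:f}
f=\frac{32t}{1+20t-8t^2-(1-8t)^{3/2}}=\frac{1-2z}{(1-z)^3},\qquad f'(t)=\frac1{(1-z)^4},\qquad \#\cC_n\sim\frac{64}{243\sqrt\pi}\,\frac{8^n}{n^{5/2}}.
\end{equation}
Let $\Cat_\ell$ denote the Catalan numbers, and put
$$s=\sqrt{1-4z(1-z)u},\qquad u_0=\frac1{1-z},\qquad Y=(f-u)(1-tu-t\Lambda)+tuG.$$

\begin{lemma}\label{L:part}
We have
\begin{gather}
Y=f\Big(1-\frac u{u_0}\Big)s=\frac{f\,s(s^2-\rho^2)}{4z},\label{E:Y}\\
F=\frac{(1-s)(1+s-2z)}{2z(1-z)^2(1+s)},\qquad t\partial_tF=\frac{(1-2z)(1-s)}{2(1-z)s}\,F,\label{E:F}
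\end{gather}
and, for $\ell\ge2$,
\begin{align}
F_\ell&=z^{\ell-1}(1-z)^{\ell-2}\big(\Cat_{\ell-1}-z\Cat_\ell\big),\label{E:Fl}\\
F_\ell'(t)&=(\ell-1)\Cat_{\ell-1}z^{\ell-2}(1-z)^{\ell-3}\Big(1-\frac{2\ell-1}{\ell+1}\,z\Big).\label{E:Fl'}
\end{align}
\end{lemma}

\begin{proof}
Taking $u=1$ in \eqref{E:func} gives $f=1+tF(f)$. Hence
$$Y=2tuF+f\big(1-(1+t)u\big).$$
Equation \eqref{E:func} can be rewritten as $G(Y-tuG)=tu^2(f-u)$. Completing the square, we get
$$Y^2=f^2\big(1-(1+t)u\big)^2+4tfu^2(1-u).$$
By \eqref{E:f}, the right-hand side equals $f^2(1-(1-z)u)^2(1-4z(1-z)u)$. Since $Y=f$ at $u=0$, this proves \eqref{E:Y}. Solving for $F$ and expanding $s$ in powers of $u$ gives $F$ and $F_\ell$. The derivatives follow from $\dd z/\dd t=1/(1-4z)$.
\end{proof}

The values $u=0,1,u_0$ correspond to $s=1,1-2z,\rho$. We note that
\begin{equation}\label{E:u0}
G(u_0)=\frac z{(1-z)^2},\qquad u_0-f=\frac{z^2}{(1-z)^3}.
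\end{equation}
At the critical value $t=1/8$ we have $z=1/4$, $f=32/27$, $u_0=4/3$ and $G(u_0)=4/9$. Moreover \eqref{E:Fl} and \eqref{E:Fl'} give
\begin{equation}\label{E:W}
W_\ell:=(4/3)^\ell F_\ell(1/8)\asymp\ell^{-5/2},\qquad F'_\ell(1/8)/F_\ell(1/8)\asymp\ell^2.
\end{equation}

\subsection{Steps and spines}

A \textbf{step} $x$ is a recipe for building a permutation $x(V)$ of which a nonempty $V\in\cC$ is the upper or the lower part. We write $|x|=|x(V)|-|V|$ and $d(x)=a(x(V))-a(V)$. There are three kinds of steps.
\begin{itemize}
\item In the \textbf{solo} step, $V$ is the upper part and there is no lower part. Then $d=1$.
\item In a \textbf{lower} step, $V$ is the lower part. The step prescribes the upper part, the integer $j$ and the fillers. Then $d=j$.
\item In an \textbf{upper} step, $V$ is the upper part. The step prescribes the index $g$, the fillers, and a lower part of some type $b$. It applies when $a(V)>g$, and $d=b-g$.
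\end{itemize}
If $H(t,u)$ counts some family of permutations $V$ by size and type, the pairs $(x,V)$ are counted by
$$\cL H=tuH+t\Lambda H+tuG\,\frac{H(f)-H(u)}{f-u}.$$

Fix $V$ of type $\ell\ge2$. Let $\kappa_\ell(t)$ count the permutations $\sigma$ with a distinguished vertex equal to $V$, with weight $t^{|\sigma|-|V|}$. This series depends on $V$ only through $\ell$. Here the path from the root to $V$ may pass through fillers.

\begin{lemma}[Spines]\label{L:spine}
For $R\in\QQ[u][[t]]$, the unique solution of $H=R+\cL H$ satisfies
\begin{equation}\label{E:green}
YH=(f-u)R+zuG\,R(u_0).
\end{equation}
Moreover $\kappa_\ell=(1+zu_0^\ell)/(1-z)$.
\end{lemma}

\begin{proof}
By the definition of $Y$, the equation reads $YH-tuG\,H(f)=(f-u)R$. Since $Y(u_0)=0$, substituting $u=u_0$ and using \eqref{E:u0} gives $tH(f)=zR(u_0)$. This proves \eqref{E:green}.

Take $R=u^\ell$ and then $u=1$. We find that the paths made of steps only are counted by a multiple of $1+zu_0^\ell$, with a factor that does not depend on $\ell$. Cut a general path just above the last filler that it enters. The portion above the cut does not depend on $\ell$ either, since a filler may have any type. Hence $\kappa_\ell=\alpha(t)(1+zu_0^\ell)$ for some series $\alpha$.

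Counting permutations with one distinguished vertex gives
$$tf'=\sum_{\ell\ge2}\kappa_\ell F_\ell=\alpha\big(f-1+zG(u_0)\big)=\frac{\alpha t}{(1-z)^3}.$$
By \eqref{E:f}, $\alpha=1/(1-z)$.
\end{proof}

\subsection*{Comments and bibliographical notes}
Block decompositions such as Lemma \ref{L:dec} are classical for this class; see \cite{Sta,Bloom}. We included a proof because we need the exact positions of the active gaps. The solution of \eqref{E:func} and the substitution $u=u_0$ are instances of the quadratic and kernel methods \cite{BMJ}.

\section{The subtree spanned by random entries}\label{S:shape}

From now on, we mark a uniform $k$-subset of the entries of $\sigma_n$, which we view as vertices of the family tree. We first find the shape of the subtree that they span, and then the scale of its branchings.

\subsection{The shape}

An \textbf{indexed shape} $\bt=(\tau,(g_v))$ is a binary tree with an integer $g_v\ge0$ at each internal vertex. We define regular marked permutations and their indexed shapes recursively.

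A permutation with one mark is both \textbf{regular} and \textbf{strongly regular}, and its shape is a leaf, written $\bullet$. With at least two marks, let $v$ be their last common ancestor. The permutation is regular if every mark lies in the lower or the upper part of $v$, and both parts contain marks and are strongly regular. It is strongly regular if, in addition, the path from its root to $v$ enters no filler. The root of its shape carries the index of $v$, and the two subtrees are the shapes of the two parts.

\begin{proposition}\label{P:shape}
Let $\gamma_g=\frac19(\frac89)^g$. For every indexed shape $\bt$ with $k\ge2$ leaves,
$$\lim_{n\to\infty}\PP\big(\text{the marked permutation is regular with indexed shape }\bt\big)=\frac{\omega(\tau)}{M_{k-2}}\prod_v\gamma_{g_v}.$$
\end{proposition}

These limits add up to $1$, so the marked permutation is regular with probability tending to $1$.

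For the proof, we introduce the polynomials
\begin{equation}\label{E:h}
h_\bullet(y)=y,\qquad S_\tau=h_{\tau^\dn}h_{\tau^\up},\qquad h_\tau(y)=y^3\,\frac{S_\tau(1)-S_\tau(y)}{1-y^2}.
\end{equation}
By induction, $h_\tau$ counts the labellings of the introduction, extended to the root by the same rule, with weight $y^{2i-1}$ when the root has label $i$. Hence $\omega(\tau)=S_\tau(1)$.

Let $H_\bt(t,u)$ count the strongly regular permutations with indexed shape $\bt$, so that $H_\bullet=t\partial_tF$. Let $\bt$ have at least two leaves, root index $g$ and subtrees $\bt^\dn,\bt^\up$. The regular permutations whose root is the last common ancestor of the marks are counted by
\begin{equation}\label{E:R}
R_\bt=t\,(f/u)^g\,H_{\bt^\up}^{>g}\,H_{\bt^\dn},
\end{equation}
where $H^{>g}$ is $H$ without its terms of degree at most $g$ in $u$. We have $H_\bt=R_\bt+\cL H_\bt$. By Lemma \ref{L:spine}, all regular permutations with indexed shape $\bt$ are counted by
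\begin{equation}\label{E:Z}
Z_\bt(t)=\frac{R_\bt(1)+zR_\bt(u_0)}{1-z}.
\end{equation}

We now use $s$ instead of $u$ as second variable, with $u=(1-s^2)/(4z(1-z))$. Let $\mathbb H=\{\operatorname{Re}s>0\}$. Let $\Omega$ be the disc $|t|<1/8+\eta$ minus $\{0\}\cup[1/8,\infty)$, where $\eta>0$ is so small that $|z|<1/3$ on $\Omega$. Note that $|\arg\rho|<\pi/4$ on $\Omega$.

\begin{lemma}\label{L:sing}
Let $\bt$ have $k\ge1$ leaves. Then $H_\bt$ extends analytically to $\Omega\times\mathbb H$. As $t\to1/8$ in $\Omega$:
\begin{itemize}
\item[(i)] $H_\bt=O(1+|\rho|^{6-4k})$, locally uniformly in $s\in\mathbb H$;
\item[(ii)] for $s=\rho/y$, locally uniformly in $|y-1|<1/2$,
$$H_\bt=c_\bt\,\rho^{3-4k}\big(h_\tau(y)+O(\rho)\big),\qquad\text{where}\quad c_\bt=\Big(\frac{16}{27}\Big)^k\Big(\frac9{64}\Big)^{k-1}\prod_v\gamma_{g_v}.$$
\end{itemize}
\end{lemma}

\begin{proof}
For $k=1$, everything can be read from \eqref{E:F}. Let $k\ge2$ and assume the statement for the two subtrees.

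In $\mathbb H$, the function $u$ vanishes only at $s=1$, where it is a local coordinate. So the coefficients of $H_{\bt^\up}$ in powers of $u$ are Cauchy integrals around $s=1$, and they obey the bound (i). It follows that $R_\bt$ is analytic on $\Omega\times\mathbb H$ and that, locally uniformly in $s$,
\begin{equation}\label{E:R1}
R_\bt=O(|\rho|^{8-4k}).
\end{equation}
For $s=\rho/y$, we have $u=4/3+O(\rho)$. The terms removed in \eqref{E:R} are smaller than $H_{\bt^\up}$ by a factor $O(\rho)$, so
\begin{equation}\label{E:R2}
R_\bt=\tfrac98\,\gamma_g\,c_{\bt^\dn}c_{\bt^\up}\,\rho^{6-4k}\big(S_\tau(y)+O(\rho)\big).
\end{equation}

We now use \eqref{E:green}. By \eqref{E:Y}, the only zero of $Y$ in $\mathbb H$ is a simple one at $s=\rho$. The right-hand side of \eqref{E:green} vanishes there by \eqref{E:u0}. So $H_\bt$ is analytic. Claim (i) follows from \eqref{E:R1} and from \eqref{E:R2} at $y=1$, since $1/Y$ is locally bounded as $\rho\to0$.

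For (ii), we have at $s=\rho/y$
$$f-u=-\tfrac4{27}+O(\rho),\qquad zuG=\tfrac4{27}+O(\rho),\qquad Y=\tfrac{32}{27}\,\rho^3\,\frac{1-y^2}{y^3}\,\big(1+O(\rho)\big).$$
Together with \eqref{E:R2} and \eqref{E:h}, this gives (ii) on circles centred at $y=1$, with $c_\bt=\frac9{64}\gamma_gc_{\bt^\dn}c_{\bt^\up}$. The maximum principle extends it to their interiors.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:shape}]
By \eqref{E:Z}, the series $Z_\bt$ is analytic on $\Omega\cup\{0\}$. By \eqref{E:R1} and \eqref{E:R2}, as $t\to1/8$,
$$Z_\bt(t)\sim\frac{32}{243}\,12^{2-k}\,\omega(\tau)\prod_v\gamma_{g_v}\cdot(1-8t)^{3/2-k}.$$
The transfer theorem \cite[Corollary VI.1]{FS} shows that $[t^n]Z_\bt$ is equivalent to the same constant times $8^nn^{k-5/2}/\Gamma(k-3/2)$. It remains to divide by $\binom nk\#\cC_n$, using \eqref{E:f} and
$$M_{k-2}=\frac{2\cdot12^{k-2}\,\Gamma(k-3/2)}{\sqrt\pi\,k!}.\qedhere$$
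\end{proof}

\subsection{Branchings are macroscopic}

Every branching of the spanned subtree is the last common ancestor of two marks. So we take $k=2$ here. For a regular pair, let $m$ and $\ell$ be the size and the type of the upper part of the last common ancestor.

\begin{lemma}\label{L:macro}
For every $g\ge0$,
$$\lim_{\epsilon\to0}\limsup_{n\to\infty}\PP\Big(\text{the pair is regular with index }g,\ \text{and } m\le\epsilon n\text{ or }\ell\notin[\epsilon\sqrt n,\sqrt n/\epsilon]\Big)=0.$$
\end{lemma}

\begin{proof}
Write $F^\bullet_\ell=tF_\ell'$. The regular pairs with index $g$ whose upper and lower parts have types $\ell$ and $b$ are counted by $tf^g\kappa_{\ell-g+b}F^\bullet_\ell F^\bullet_b$. Lemma \ref{L:coef} gives
$$[t^n]\,tf^g\kappa_{\ell-g+b}F^\bullet_\ell F^\bullet_b\le C\,\frac{8^n}{n}\,\frac{\e^{-c(\ell+b)/\sqrt n}}{\sqrt{\ell b}}.$$
The sum over all $b$ and over $\ell\notin[\epsilon\sqrt n,\sqrt n/\epsilon]$ is at most $C\sqrt\epsilon\,8^nn^{-1/2}$. The total number of marked permutations is of order $8^nn^{-1/2}$, so these values of $\ell$ are negligible.

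Next let $1/n\le\epsilon\le1/2$. By \eqref{E:norm} and \eqref{E:damp},
$$\sum_{m\le\epsilon n}8^{-m}[t^m]F_\ell^\bullet\le\e\,F_\ell^\bullet\big(\e^{-1/(\epsilon n)}/8\big)\le C\,(3/4)^\ell\,\ell^{-1/2}\,\e^{-c\ell/\sqrt{\epsilon n}}.$$
For $m\le n/2$, Lemma \ref{L:coef} also gives
$$[t^{n-m}]\,tf^g\kappa_{\ell-g+b}F^\bullet_b\le C\,(4/3)^\ell\,\frac{8^{n-m}}n\,\frac{\e^{-cb/\sqrt n}}{\sqrt b}.$$
Multiplying and summing over $\ell$ and $b$, we find at most $C\epsilon^{1/4}8^nn^{-1/2}$ configurations with $m\le\epsilon n$.
\end{proof}

\section{Heavy lineages and signs}\label{S:signs}

We now locate the lower part of a large branching relative to the marks in its upper part. To do so, we explore the upper part by following its largest child at each generation. The steps of this lineage are almost independent, and they determine the position that we are looking for.

\subsection{The law of a step}

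Give each step $x$ the mass $\nu(x)=8^{-|x|}(4/3)^{d(x)}$. For a word $\mathbf x=(x_1,\dots,x_T)$ of steps, write $\mathbf x(V)=x_1(x_2(\cdots x_T(V)))$. Let $|\mathbf x|$ and $d(\mathbf x)$ be the sums of the $|x_i|$ and of the $d(x_i)$. We set $g(x)=0$ when $x$ is not an upper step.

\begin{lemma}\label{L:nu}
The measure $\nu$ is a probability. Under $\nu$, the variables $d$, $g$ and $|x|^{1/2}$ are integrable, and $d$ is centred.
\end{lemma}

\begin{proof}
A lower or upper step consists of a permutation of some type $\ell$, an index $g$, and $g$ fillers. The steps with given $(\ell,g)$ have total mass at most $\frac18W_\ell(8/9)^g$. Given $(\ell,g)$, the permutation has mean size $O(\ell^2)$ by \eqref{E:W}, and each filler has mean size $O(1)$ by \eqref{E:f}. Since $W_\ell\asymp\ell^{-5/2}$, the integrability claims follow, using Jensen's inequality for $|x|^{1/2}$.

For $t=1/8$ and $f<u\le4/3$, we have by \eqref{E:Y}
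$$\sum_x\nu(x)(3u/4)^{d(x)}=tu+t\Lambda+\frac{tuG}{u-f}=1+\frac Y{u-f}=1+\frac{f\,(1-3u/4)^{3/2}}{u-f}.$$
The value at $u=4/3$ is $1$, and the left derivative there is $0$.
\end{proof}

Let $\beta\in(0,\infty)$ be the $\nu$-mean of the variable that equals $j-1$ for a lower step and $0$ for the other steps.

\begin{lemma}[The heavy lineage]\label{L:heavy}
Let $\ell\to\infty$ while $m/\ell^2$ stays in a compact subset of $(0,\infty)$. Let $U$ be uniform among the elements of $\cC_m$ of type $\ell$, and set $T=\lceil2\ell/\beta\rceil$. With probability tending to $1$, we can write $U=\mathbf x(V)$ for a unique word $\mathbf x$ of length $T$ and a unique $V$ with $|V|>m/2$. The total variation distance between the law of $\mathbf x$ and $\nu^{\otimes T}$ tends to $0$, and $|V|/m\to1$ in probability.
\end{lemma}

\begin{proof}
Uniqueness holds because at most one vertex at depth $T$ has size larger than $m/2$.

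Call a word typical if
$$|\mathbf x|\le\eta m,\qquad \max_{i\le T}|d(x_1)+\dots+d(x_i)|\le\eta\ell,\qquad \max_{i\le T}g(x_i)\le\eta\ell.$$
We use Lemma \ref{L:nu} and the law of large numbers, including the Marcinkiewicz--Zygmund law with exponent $1/2$, which gives $|\mathbf x|=o(T^2)$. They allow us to let $\eta\to0$ so slowly that typical words have $\nu^{\otimes T}$-probability tending to $1$.

A typical word can be applied to every $V$ of type $\ell-d(\mathbf x)$. Let $w(m,\ell)=8^{-m}(4/3)^\ell[t^m]F_\ell$. The probability that $U$ decomposes with a given typical word is
$$\frac{[t^{m-|\mathbf x|}]F_{\ell-d(\mathbf x)}}{[t^m]F_\ell}=\nu^{\otimes T}(\mathbf x)\,\frac{w(m-|\mathbf x|,\ell-d(\mathbf x))}{w(m,\ell)}.$$
By Lemma \ref{L:LLT}, the last ratio tends to $1$ uniformly over typical words. All the claims follow.
\end{proof}

\subsection{Ranks}

The \textbf{rank} of an entry in a permutation is the number of active gaps on its right. In a permutation with a lower part and index $g$, an entry of the upper part $U$ lies to the right of the lower part if and only if its rank in $U$ is at most $g$.

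By Lemma \ref{L:dec}, an entry of rank $K$ in $V$ has rank $\psi_x(K)$ in $x(V)$, where
$$\psi_x(K)=\begin{cases}K+1&\text{if $x$ is a solo or a lower step},\\ K+b-g&\text{if $x$ is an upper step and }K>g,\\ 1&\text{if $x$ is an upper step and }K\le g.\end{cases}$$
We call the last case a reset. Put $\xi(x)=b-g$ for an upper step and $\xi(x)=1$ otherwise. Each $\psi_x$ is nondecreasing, and it adds $\xi(x)$ unless there is a reset. The difference $d-\xi$ equals $j-1$ for a lower step and $0$ otherwise. Hence $\xi$ has $\nu$-mean $-\beta<0$.

For a word $\mathbf x$, put
$$\Psi_i=\psi_{x_1}\circ\dots\circ\psi_{x_i},\qquad \Xi_i=\xi(x_1)+\dots+\xi(x_i).$$
The sequence $\Psi_i(1)$ is nondecreasing and bounded by $1+\sup_{i\ge0}\Xi_i$. So for an infinite word of independent steps with law $\nu$, it is almost surely eventually equal to a finite integer $K_\infty$.

\begin{lemma}\label{L:rank}
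In the setting of Lemma \ref{L:heavy}, let $N\le T$ tend to infinity. With probability tending to $1$, all entries of $V$ have rank $\Psi_N(1)$ in $U$.
\end{lemma}

\begin{proof}
By Lemma \ref{L:heavy}, we may compute as if the steps were independent. Then
$$a(V)+\Xi_T=\ell-\sum_{i\le T}\big(d(x_i)-\xi(x_i)\big)=-\ell+o(\ell)$$
in probability. Suppose that this quantity is negative. Apply $\psi_{x_T},\dots,\psi_{x_1}$ in turn to the value $a(V)$. The result is positive, so a reset occurs at some step. By monotonicity, all smaller initial values are reset at that same step. Thus $\Psi_T$ is constant on $\{1,\dots,a(V)\}$, and all entries of $V$ have rank $\Psi_T(1)$. Finally,
$$\nu^{\otimes T}\big(\Psi_T(1)\ne\Psi_N(1)\big)\le\PP\big(\Psi_N(1)\ne K_\infty\big)\longrightarrow0.\qedhere$$
\end{proof}

\subsection{Proof of Theorem \ref{T:main}}

We use the following criterion \cite[Theorem 2.5]{BBFGMP}. Suppose that, for each $k$, the pattern induced by a uniform $k$-subset of entries of $\sigma_n$ converges in law. Then $\mu_{\sigma_n}$ converges in distribution to a random permuton, and the pattern densities converge jointly to those of this permuton. The law of the limit is characterized by its expected densities, which are the limiting probabilities of the patterns.

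Fix $k\ge2$ and an indexed shape $\bt$ with $k$ leaves. Let $A_n$ be the event that the marked permutation is regular with indexed shape $\bt$. On $A_n$, each internal vertex $v$ of $\tau$ corresponds to a vertex of the family tree, whose upper part we call $U_v$. Set $N=\lfloor n^{1/4}\rfloor$.

\medskip\noindent\textsc{The good event.}
Let $E_n\subset A_n$ be the event that, for every $v$, we can write $U_v=\mathbf x^v(V_v)$, where $\mathbf x^v$ is a word of length $N$, the permutation $V_v$ contains all the marks of $U_v$, and
\begin{equation}\label{E:safe}
\sum_{i\le N}\big(|d(x^v_i)|+g(x^v_i)\big)\le a(U_v)-2.
\end{equation}
Write $K_v$ for the value of $\Psi_N(1)$ computed from $\mathbf x^v$. We claim that:
\begin{itemize}
\item[(a)] outside an event of vanishing probability, $A_n$ implies that $E_n$ holds and that all the marks of $U_v$ have rank $K_v$ in $U_v$, for every $v$;
\item[(b)] if $\mathcal B_n$ is a set of words with $\nu^{\otimes N}(\mathcal B_n)\to0$, then $\PP(E_n\cap\{\mathbf x^v\in\mathcal B_n\})\to0$.
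\end{itemize}

Indeed, number the marks at random. Any two given numbers designate a uniform pair. Condition this pair to be regular with a given index, and condition on the size $m$ and the type $\ell$ of the upper part of its last common ancestor. This upper part is then uniform given $(m,\ell)$, and its mark is a uniform entry.

By Lemma \ref{L:macro}, up to an arbitrarily small probability, $\ell$ is of order $\sqrt n$ and $m$ is of order $n$. So Lemmas \ref{L:heavy} and \ref{L:rank} apply. With probability tending to $1$, the mark lies in the permutation $V$ of Lemma \ref{L:heavy} and has rank $\Psi_N(1)$. Condition \eqref{E:safe} holds as well, because its left-hand side is $O(N)$ in probability.

On $A_n$, each mark of $U_v$ forms such a pair with any mark of the corresponding lower part. A union bound over the pairs proves (a) and (b).

\medskip\noindent\textsc{Shuffling the steps.}
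On $E_n$, reorder the steps of one word $\mathbf x^v$ while keeping $V_v$ and its marks. By \eqref{E:safe}, every order can be applied to $V_v$. The size and the type of $U_v$ do not change, so we obtain another marked permutation in $E_n$.

The other words are unaffected. Indeed, the words run along disjoint portions of the spanned subtree, and the permutations prescribed by their steps contain no mark. Hence a product of $k-1$ symmetric groups acts on $E_n$, and this action preserves the uniform law. Given the orbit, the words $\mathbf x^v$ are independently and uniformly shuffled.

Let $\Pi_g(\mathbf x)$ be the probability that a uniform shuffle of $\mathbf x$ satisfies $\Psi_N(1)\le g$. For an infinite word of independent steps with law $\nu$,
$$\Pi_g(x_1,\dots,x_N)=\PP\big(\Psi_N(1)\le g\mid\mathcal E_N\big),$$
where $\mathcal E_N$ consists of the events invariant under permutations of the first $N$ steps. The indicator of $\{\Psi_N(1)\le g\}$ converges in $L^1$ to that of $\{K_\infty\le g\}$. By reverse martingale convergence and the Hewitt--Savage law, $\Pi_g$ converges in probability to the constant $\pi_g=\PP(K_\infty\le g)$. By (b), the same holds for $\Pi_{g_v}(\mathbf x^v)$ on $E_n$.

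Set $\varepsilon_v=+$ if $K_v\le g_v$, and $\varepsilon_v=-$ otherwise. We have shown that, given $A_n$, these signs are asymptotically independent, and that $\varepsilon_v=+$ with limiting probability $\pi_{g_v}$.

\medskip\noindent\textsc{Conclusion.}
At each branching, the lower part has smaller values than the upper part. By (a), with probability tending to $1$ it lies to the left of all the marks of $U_v$ if $\varepsilon_v=+$, and to their right otherwise. The marks therefore induce the pattern $\Perm(\tau,\varepsilon)$.

We now sum over the indexed shapes. This is legitimate because the limits in Proposition \ref{P:shape} add up to $1$. The induced pattern converges in law to $\Perm(\tau,\varepsilon)$, where $\tau$ has law $\omega/M_{k-2}$ and the signs are independent, each equal to $+$ with probability $p=\sum_g\gamma_g\pi_g$.

It remains to find $p$. Taking $k=2$, we see that $p$ is the limiting probability that a uniform pair is not an inversion. A quarter turn of the diagram fixes the pattern $2413$, so it preserves $\cC_n$. It also exchanges inversions and non-inversions. Hence $p=1/2$. \qed

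\begin{proof}[Proof of Corollary \ref{C:main}]
The pattern $3142$ is neither a direct nor a skew sum, so it is not of the form $\Perm(\tau,\varepsilon)$. This proves (i).

Among the five trees with four leaves, the balanced one has weight $1$ and the others have weight $2$. Two leaves form an inversion if and only if their last common ancestor has sign $-$. Split the four leaves at random into two pairs. The pairs have the same last common ancestor only if the tree is balanced and its root separates both of them, which has probability $\frac19\cdot\frac23$. So $\occ(21,\boldsymbol\mu)$ has variance $\frac14\cdot\frac2{27}=\frac1{54}$, which proves (ii).

The pattern $2143$ arises from the balanced tree only, and for one choice of signs. Its expected density is thus $\frac19\cdot\frac18$. For a Brownian separable permuton, the tree is uniform and the signs are independent with a common bias \cite{BBFGP,BBFGMP}. The expected density of $12$ forces the bias to be $1/2$, and that of $2143$ is then $\frac15\cdot\frac18$. This proves (iii).
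\end{proof}

\subsection*{Comments and bibliographical notes}
Following the largest child is a variant of the locally largest selection rule of \cite[Chapter 6]{BCR}. The law $\nu$ is the analogue of the random walks found by Budd \cite{Budd} for planar maps and by Contat and Curien \cite{CC} for catalytic equations. The construction of $K_\infty$ by backward iteration is Loynes' scheme for a stable queue \cite{Loynes}.

\section{The Brownian growth-fragmentation tree}\label{S:GF}

This section explains which continuum tree lies behind the weights $\omega$. It is not used in the proof of Theorem \ref{T:main}.

Let $\QQ_x$ be the law of the Brownian growth-fragmentation tree with initial decoration $x>0$ and self-similarity exponent $3/2$. Let $\mathsf m$ be its harmonic measure and $|\mathsf m|$ the total mass. The tree is binary, and $\mathsf m$ is diffuse and carried by the leaves. We use two facts from \cite[Sections 3.3, 5.2 and 5.5]{BCR}; see also \cite{BBCK}. Fix $\lambda>0$ and put $\theta=\sqrt{2\lambda}$.
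\begin{itemize}
\item We have $\QQ_x(\e^{-\lambda|\mathsf m|})=\chi(x):=(1+\theta x)\e^{-\theta x}$ and $\QQ_x(|\mathsf m|\e^{-\lambda|\mathsf m|})=x^2\e^{-\theta x}$.
\item Bias $\QQ_x$ by $x^{-2}|\mathsf m|$ and sample a point from the normalized measure $\mathsf m$. Let $X$ be the spectrally negative stable process with Laplace exponent $q^{3/2}$, killed on leaving $(0,\infty)$. Up to a linear time change, the decoration along the spine is the Doob transform of $X$ by $y\mapsto y^{-1/2}$. Given the spine, its jumps give rise to independent dangling subtrees, with law $\QQ_v$ for a jump of size $v$.
\end{itemize}
We order the two children of each branching by a fair coin, so that $k$ sampled points span a binary tree in our sense.

\begin{proposition}\label{P:GF}
For every binary tree $\tau$ with $k\ge2$ leaves,
$$\lim_{x\to0}\frac{\QQ_x\big(\e^{-\lambda|\mathsf m|}\,\mathsf m^{\otimes k}(\text{the points span }\tau)\big)}{\QQ_x\big(\e^{-\lambda|\mathsf m|}\,|\mathsf m|^k\big)}=\frac{\omega(\tau)}{M_{k-2}}.$$
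\end{proposition}

\begin{proof}
It is convenient to use trees $\mathfrak t$ with numbered leaves and unordered children. The quantities $h_{\mathfrak t}$ and $\omega(\mathfrak t)$ still make sense, because \eqref{E:h} is symmetric. Put
$$\varphi_{\mathfrak t}(x)=x^{-5/2}\,\QQ_x\big(\e^{-\lambda|\mathsf m|}\,\mathsf m^{\otimes k}(\text{the points span }\mathfrak t)\big),$$
so that $\varphi_\bullet(x)=x^{-1/2}\e^{-\theta x}$. It suffices to show that, as $x\to0$, the $\varphi_{\mathfrak t}(x)$ with $k$ leaves become proportional to $\omega(\mathfrak t)$.

Let $\mathfrak t_1,\mathfrak t_2$ be the subtrees of the root, and take the spine towards a leaf of $\mathfrak t_1$. The points of $\mathfrak t_2$ lie in one dangling subtree. Each earlier jump, of size $v$, contributes a factor $\chi(v)$. The jump measure of $X$ is $c_0v^{-5/2}\dd v$ with $c_0=3/(4\sqrt\pi)$. The compensation formula and the Markov property give
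$$\varphi_{\mathfrak t}(x)=c_0\int_0^\infty \mathsf G(x,y)\,(\varphi_{\mathfrak t_1}*\varphi_{\mathfrak t_2})(y)\,\dd y.$$
Here $\mathsf G$ is the potential density of $X$ when, in addition, each jump of size $v$ kills it with probability $1-\chi(v)$. Apart from the killing at the boundary, this is a killed L\'evy process with Laplace exponent
$$\psi(q)=q^{3/2}-c_0\int_0^\infty(1-\chi(v))\,\e^{-qv}v^{-5/2}\,\dd v=(q-\theta/2)\sqrt{q+\theta}.$$
By \cite[Corollary 8.8]{Kyp}, $\mathsf G(x,y)=\e^{-\theta y/2}\mathsf W(x)-\mathsf W(x-y)$. The scale function $\mathsf W$ is nondecreasing, vanishes on the negative half-line, and has Laplace transform $1/\psi$.

Write $\hat\varphi$ for Laplace transforms and put $\hat S=\hat\varphi_{\mathfrak t_1}\hat\varphi_{\mathfrak t_2}$. We obtain
$$\hat\varphi_{\mathfrak t}(q)=c_0\,\frac{\hat S(\theta/2)-\hat S(q)}{\psi(q)},\qquad \hat\varphi_\bullet(q)=\sqrt{\frac{\pi}{q+\theta}}.$$
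In the variable $y=\sqrt{3\theta/(2q+2\theta)}$, this is the recursion \eqref{E:h}. By induction, $\hat\varphi_{\mathfrak t}$ equals $h_{\mathfrak t}(y)$ times a constant depending only on $k$ and $\lambda$. In the same way, $\hat S(\theta/2)$ is such a constant times $\omega(\mathfrak t)$. Finally, the formula for $\mathsf G$ shows that $\varphi_{\mathfrak t}(x)\sim c_0\mathsf W(x)\hat S(\theta/2)$ as $x\to0$.
\end{proof}

\subsection*{Comments and bibliographical notes}
Proposition \ref{P:GF} identifies the subtrees spanned by finitely many points, which is all that the permuton depends on. We have not proved the convergence of the whole family tree as a metric space. Nor do our results say anything about the shape of $1342$-avoiding permutations, although the two classes have the same enumeration.

\appendix
\section{Appendix}

We collect here the total weight of the binary trees and two estimates on coefficients.

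\subsection{The total weight}

\begin{lemma}\label{L:total}
The weights of the binary trees with $k\ge2$ leaves add up to $M_{k-2}$.
\end{lemma}

\begin{proof}
Let $x$ count leaves. Write $\sum_\tau x^{k}h_\tau(y)=yJ(v)$ with $v=y^2$, and $S=J(1)^2=\sum_\tau x^k\omega(\tau)$. Then \eqref{E:h} gives $(1-v)J=x(1-v)+vS-v^2J^2$, that is,
$$(2v^2J+1-v)^2=1-2v+(1+4x)v^2+4(S-x)v^3.$$
The series $2v^2J+1-v$ vanishes at some $v=1/(1-2\zeta)$, where $\zeta$ is a series in $x$ with no constant term. The cubic on the right has a double root there. Comparing the terms of degree at most one, it equals $(1-(1-2\zeta)v)^2(1-4\zeta v)$. The other two coefficients give $x=\zeta(1-3\zeta)$ and $S=\zeta^2(1-4\zeta)$. Lagrange inversion yields $[x^k]S=M_{k-2}$.
\end{proof}

\subsection{Estimates on coefficients}

Put
$$p_1=\tfrac{16}3z(1-z)=1-\tfrac23r-\tfrac13r^2,\qquad p_2=\tfrac34u_0=\frac3{3+r}.$$
By \eqref{E:Fl'} and Lemma \ref{L:spine}, with $F_\ell^\bullet=tF_\ell'$,
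\begin{equation}\label{E:norm}
(4/3)^\ell F^\bullet_\ell=\ell^{-1/2}B_\ell(z)\,p_1^{\ell-2},\qquad (3/4)^\ell\kappa_\ell=\frac{(3/4)^\ell+zp_2^\ell}{1-z}.
\end{equation}
The functions $B_\ell$ are analytic on $|z|\le1/3$. They converge uniformly there to a function $B$ with $B(1/4)>0$. We claim that
\begin{equation}\label{E:damp}
\max\big(|p_1|,|p_2|,3/4\big)\le\e^{-c|r|}\qquad\text{for }|t|\le1/8.
\end{equation}
Indeed $r$ is bounded and $|\arg r|\le\pi/4$. This gives the bound for $p_2$ and $3/4$, and for $p_1$ near $t=1/8$. Elsewhere $|p_1|<1$, because $p_1=\frac83(z+t)$ has positive coefficients in every degree $n\ge1$ and equals $1$ at $t=1/8$.

\begin{lemma}\label{L:coef}
Fix $g$. Let $\ell,b\ge2$ with $\ell>g$, and let $X$ be either of the series
$$\sqrt{\ell b}\;tf^g\kappa_{\ell-g+b}F^\bullet_\ell F^\bullet_b,\qquad (3/4)^\ell\sqrt b\;tf^g\kappa_{\ell-g+b}F^\bullet_b.$$
Then $8^{-n}[t^n]X\le Cn^{-1}\e^{-c(\ell+b)/\sqrt n}$ for all $n\ge1$, where $c$ and $C$ depend only on $g$.
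\end{lemma}

\begin{proof}
Put $L=\ell+b$. By \eqref{E:norm}, \eqref{E:damp} and $\dd z/\dd t=1/r$, we have $|X'(t)|\le CL|r|^{-1}\e^{-cL|r|}$ for $|t|<1/8$. On the circle $t=\e^{-1/n+i\vartheta}/8$, with $|\vartheta|\le\pi$, we have $|r|\ge c(n^{-1/2}+|\vartheta|^{1/2})$. Cauchy's formula for $X'$ gives
$$n\,8^{-n}[t^n]X\le C\e^{-cL/\sqrt n}\int_{-\pi}^\pi L|\vartheta|^{-1/2}\e^{-cL\sqrt{|\vartheta|}}\,\dd\vartheta\le C\e^{-cL/\sqrt n}.\qedhere$$
\end{proof}

\begin{lemma}\label{L:LLT}
Let $w(m,\ell)=8^{-m}(4/3)^\ell[t^m]F_\ell$. Suppose that $\ell\to\infty$, that $m/\ell^2$ stays in a compact subset of $(0,\infty)$, and that $m'/m\to1$ and $\ell'/\ell\to1$. Then $w(m',\ell')/w(m,\ell)\to1$.
\end{lemma}

\begin{proof}
By \eqref{E:norm} and Fourier inversion, with $t=\e^{iv/\ell^2}/8$,
$$\ell^{5/2}\,m\,w(m,\ell)=\frac1{2\pi}\int_{-\pi\ell^2}^{\pi\ell^2}B_\ell(z)\,p_1^{\ell-2}\,\e^{-ivm/\ell^2}\,\dd v.$$
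For fixed $v$, we have $B_\ell(z)p_1^{\ell-2}\to B(1/4)\exp(-\frac23\sqrt{-iv})$. By \eqref{E:damp}, the integrand is dominated by $C\e^{-c\sqrt{|v|}}$. So the left-hand side equals $B(1/4)\phi(m/\ell^2)+o(1)$ uniformly in $m$, where
$$\phi(x)=\frac{1}{3\sqrt\pi}\,x^{-3/2}\,\e^{-1/(9x)}$$
is the density of a stable law of index $1/2$. This function is continuous and positive on $(0,\infty)$, which proves the claim.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BBFGMP} F. Bassino, M. Bouvel, V. F\'eray, L. Gerin, M. Maazoun and A. Pierrot, \emph{Universal limits of substitution-closed permutation classes}, J. Eur. Math. Soc. 22 (2020).

\bibitem{BBFGP} F. Bassino, M. Bouvel, V. F\'eray, L. Gerin and A. Pierrot, \emph{The Brownian limit of separable permutations}, Ann. Probab. 46 (2018).

\bibitem{BBCK} J. Bertoin, T. Budd, N. Curien and I. Kortchemski, \emph{Martingales in self-similar growth-fragmentations and their connections with random planar maps}, Probab. Theory Related Fields 172 (2018).

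\bibitem{BCK} J. Bertoin, N. Curien and I. Kortchemski, \emph{Random planar maps and growth-fragmentations}, Ann. Probab. 46 (2018).

\bibitem{BCR} J. Bertoin, N. Curien and A. Riera, \emph{Self-similar Markov trees and scaling limits}, arXiv:2407.07888.

\bibitem{Bloom} J. Bloom, \emph{A refinement of Wilf-equivalence for patterns of length 4}, J. Combin. Theory Ser. A 124 (2014).

\bibitem{Bona} M. B\'ona, \emph{Exact enumeration of 1342-avoiding permutations: a close link with labeled trees and planar maps}, J. Combin. Theory Ser. A 80 (1997).

\bibitem{Borga} J. Borga, \emph{The permuton limit of strong-Baxter and semi-Baxter permutations is the skew Brownian permuton}, Electron. J. Probab. 27 (2022).

\bibitem{BBFS} J. Borga, M. Bouvel, V. F\'eray and B. Stufler, \emph{A decorated tree approach to random permutations in substitution-closed classes}, Electron. J. Probab. 25 (2020).

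\bibitem{BM} J. Borga and M. Maazoun, \emph{Scaling and local limits of Baxter permutations and bipolar orientations through coalescent-walk processes}, Ann. Probab. 50 (2022).

\bibitem{BMJ} M. Bousquet-M\'elou and A. Jehanne, \emph{Polynomial equations with one catalytic variable, algebraic series and map enumeration}, J. Combin. Theory Ser. B 96 (2006).

\bibitem{Budd} T. Budd, \emph{The peeling process of infinite Boltzmann planar maps}, Electron. J. Combin. 23 (2016).

\bibitem{CC} A. Contat and N. Curien, \emph{Universality for catalytic equations and fully parked trees}, arXiv:2503.17348.

\bibitem{FS} P. Flajolet and R. Sedgewick, \emph{Analytic Combinatorics}, Cambridge University Press, 2009.

\bibitem{HRS} C. Hoffman, D. Rizzolo and E. Slivken, \emph{Pattern-avoiding permutations and Brownian excursion, Part I: shapes and fluctuations}, Random Structures Algorithms 50 (2017).

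\bibitem{HKMRS} C. Hoppen, Y. Kohayakawa, C. G. Moreira, B. R\'ath and R. M. Sampaio, \emph{Limits of permutation sequences}, J. Combin. Theory Ser. B 103 (2013).

\bibitem{Kyp} A. E. Kyprianou, \emph{Fluctuations of L\'evy Processes with Applications}, 2nd ed., Springer, 2014.

\bibitem{Loynes} R. M. Loynes, \emph{The stability of a queue with non-independent inter-arrival and service times}, Proc. Cambridge Philos. Soc. 58 (1962).

\bibitem{Maa} M. Maazoun, \emph{On the Brownian separable permuton}, Combin. Probab. Comput. 29 (2020).

\bibitem{MP} S. Miner and I. Pak, \emph{The shape of random pattern-avoiding permutations}, Adv. in Appl. Math. 55 (2014).

\bibitem{Sta} Z. Stankova, \emph{Forbidden subsequences}, Discrete Math. 132 (1994).

\bibitem{Tutte} W. T. Tutte, \emph{A census of planar maps}, Canad. J. Math. 15 (1963).

\end{thebibliography}
\end{document}
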